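# A resolvent proof of Uglov's Yangian decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uglov constructed an action of the Yangian $Y(\mathfrak{gl}_N)$ on the irreducible integrable highest weight modules of $\widehat{\mathfrak{gl}}_N$, and decomposed the vacuum modules into irreducibles indexed by semi-infinite skew diagrams. We give a short proof of both results. The action is read off from a corner of the resolvent of a self-adjoint matrix of currents. Positivity of this resolvent and one $2\times2$ identity then give the decomposition. The proof uses no character formula and works for every highest weight.

## 1. The theorem

Fix $N\ge2$ and a dominant integral weight $\Lambda=\sum a_i\Lambda_i$ of $\widehat{\mathfrak{sl}}_N$ of level $L\ge1$. Let
$$V=S_-\otimes V(\Lambda),\qquad S_-=\mathbb C[B(-1),B(-2),\dots],\qquad [B(m),B(m')]=NLm\,\delta_{m+m',0},$$
and let $v_0$ be the highest vector. Define integers $\lambda_i$ $(i\in\mathbb Z)$ by
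$$\lambda_i-\lambda_{i+1}=a_{i\bmod N},\qquad M:=\lambda_1+\dots+\lambda_N\in\{0,\dots,N-1\}.$$
Thus $\lambda_{i+N}=\lambda_i-L$.

We follow the conventions of [U]. An action of $Y(\mathfrak{gl}_N)$ is an $N\times N$ operator matrix $T(u)=1+T^{(1)}u^{-1}+\cdots$ satisfying
$$T_1(u)T_2(v)(u-v-\mathsf P)=(u-v-\mathsf P)T_2(v)T_1(u),\tag{1}$$
where $\mathsf P$ is the flip of $\mathbb C^N\otimes\mathbb C^N$. A highest vector is killed by $T_{st}(u)$ for $s>t$ and is an eigenvector of each $T_{kk}(u)$, with eigenvalue $t_k(u)$ say. On it the quantum determinant and the Drinfeld polynomials are given by
$$\Delta(u)=\prod_{k=1}^N t_k(u-k+1),\qquad \frac{t_{k+1}(u-k)}{t_k(u-k)}=\frac{P_k(u-1)}{P_k(u)}.\tag{2}$$

A **$\Lambda$-diagram** $D$ has rows $r=0,1,2,\dots$, numbered upwards. Row $r$ occupies the columns $p_r+1,\dots,p_r+L$. We require that $p_0\le p_1\le\cdots$, that $p_r=-\lambda_{r+1}$ for large $r$, and that every column has at most $N$ boxes. The box in row $r$ and column $j$ has *content* $j+r$. Put
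$$\Omega_D(u)=\prod_{r\ge0}\frac{u-r-p_r}{u-r+\lambda_{r+1}},\qquad \Delta_0(u)=\prod_{k=1}^N\frac{u-k+1+\lambda_k}{u-k+1}.$$

**Theorem.** *Formula (9) below defines an action $T(u)$ of $Y(\mathfrak{gl}_N)$ on $V$ with the following properties.*

**(A)** *$V=\bigoplus_D V_D$, summed over all $\Lambda$-diagrams. Each $V_D$ is finite-dimensional and irreducible, with a basis indexed by the semistandard tableaux of shape $D$ with entries $1,\dots,N$. On $V_D$,*
$$\Delta(u)=\Delta_0(u)\frac{\Omega_D(u)}{\Omega_D(u-L)},\qquad P_k(u)=\prod_x(u-k-x+1),$$
*where $x$ runs over the contents of the bottom boxes of the columns of height $k$.*

**(B)** *$T(u)$ is Uglov's action: exactly when $\Lambda=L\Lambda_0$, and up to multiplication by a scalar series in general.*

For $\Lambda=L\Lambda_0$ we have $\Delta_0=1$. With $h_i=p_i-p_{i-1}$ and $r_1=p_0+1$, the statement is then Theorem 1.2 of [U].

### Previous work

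Uglov's proof treats the vacuum module. It classifies regular elements of an affine Weyl group, builds highest vectors from intertwiners of the degenerate double affine Hecke algebra, and shows that they are nonzero by analysing isotropy groups. It concludes with the theory of tame modules [NT] and a character identity derived from [KKN]. Suzuki [S] later described related Hecke algebra modules through the classification of calibrated representations.

For $N\ge3$ there is a second route, through the affine Yangian. Feigin, Finkelberg, Neguț and Rybnikov [FFNR] obtained periodic Gelfand–Tsetlin bases from affine Laumon spaces, and expected their action to agree with Uglov's. Bershtein, Mukhin, Rybnikov and Trufanov [BMRT] specialise those formulas to all dominant weights and identify the result with the evaluation modules of Guay and Kodera [G, Ko]. The patterns in Section 4 are theirs, and a $Y(\mathfrak{sl}_N)$-decomposition of the evaluation modules can be read from their formulas.

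Ueda [Ue] wrote the images of the higher generators under the evaluation map as sums of products of currents, and verified part of the RTT relations for them. Up to conventions, his sums are the coefficients of our $H(u)$.

### What is new

The contribution is the proof, which has three ingredients:

- a direct verification of the full RTT relation (Proposition 1);
- a positivity argument that determines the spectrum (Lemma 2);
- an identification with Uglov's action, including the centre (Proposition 4).

It needs no classification of Hecke algebra modules or tame modules, no geometry and no affine Yangian. The character identity becomes a corollary. It includes $N=2$, and it extends the decomposition of Uglov's action to every $\Lambda$. No result proved in [U] is used.

Several ideas are borrowed. Our matrix is a block version of the Nazarov–Sklyanin Lax matrix [NS], and taking its corner imitates Olshanski's centralizer construction (see [M]). The auxiliary operators in Proposition 1 were suggested by Dunkl operators at infinity [SV]. The spectral argument is in the spirit of Okounkov–Vershik [OV] and of Kerov's transition measures (cf. [MM]). The rotation $\tau$ in Section 6 comes from toroidal Schur duality [VV].

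### Standard facts used

**(F1)** $V(\Lambda)$ has a positive definite Hermitian form for which the Chevalley generators $e_k$ and $f_k$ are adjoint [Ka, Theorem 11.7].

**(F2)** Let $G(u)=u^{-1}+O(u^{-2})$ be an $N\times N$ matrix satisfying (5) below. Let $g_1(u),\dots,g_N(u)$ be its *pivots*, the diagonal entries in its lower–diagonal–upper Gauss decomposition. Then $g_1(u)g_2(u-1)\cdots g_j(u-j+1)$ is the quantum determinant of the upper left $j\times j$ block, and it commutes with all entries of that block. In particular, the coefficients of the pivots commute with one another [M, Chapter 1].

**(F3)** In $Y(\mathfrak{gl}_N)$ write $T(u)=\zeta(u)\widetilde T(u)$, where $\zeta=1+O(u^{-1})$ is the central series with $\zeta(u)\zeta(u-1)\cdots\zeta(u-N+1)=\Delta(u)$. The coefficients of $\widetilde T$ generate $Y(\mathfrak{sl}_N)$, and the off-diagonal entries of $\widetilde T^{(1)}$ and $\widetilde T^{(2)}$ already generate it. The series $\Delta$ is multiplicative on tensor products [M, Chapter 1].

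The construction and part (A) use only (F1), (F2) and the centrality of $\Delta$. Part (B) also uses (F3) and the theorems of Frenkel, Cherednik and Drinfeld that enter Uglov's definition. These are stated in Section 6.

## 2. The action

We write $[\,\cdot\,]$ for the indicator of a condition. Let $\bar J_{st}(m)$ be the action on $V(\Lambda)$ of $(\mathsf e_{st}-\delta_{st}/N)z^m$, where $\mathsf e_{st}$ is a matrix unit. Put $B(0)=M$ and
$$J_{st}(m)=\bar J_{st}(m)+\tfrac1N\delta_{st}B(m),\qquad E_{st}(m)=J_{st}(m)+\tfrac1L[m<0]\,\delta_{st}B(m).$$
The $J_{st}(m)$ are the usual level $L$ currents. The extra term in $E_{st}(m)$ changes only the central term of their commutator. For the matrix $\mathsf E(m)$ with $(s,t)$ entry $E_{ts}(m)$, and with $n=m+m'$, the relations are
$$[\mathsf E_1(m),\mathsf E_2(m')]=\big(\mathsf E_2(n)-\mathsf E_1(n)\big)\mathsf P+m\,\delta_{n0}\,(L\mathsf P+1).\tag{3}$$

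For $i=s+aN$ and $j=t+bN$ with $1\le s,t\le N$, set $E_{ij}=E_{st}(b-a)-La\,\delta_{ij}$. Then $E_{i+N,j+N}=E_{ij}-L\delta_{ij}$. With congruences taken mod $N$, (3) is equivalent to
$$[E_{ij},E_{kl}]=[j\equiv k]\,E_{i,l+j-k}-[i\equiv l]\,E_{k+i-l,j}+[i\equiv j]\,[i+k=j+l]\,\tfrac{j-i}{N}.$$
These relations are invariant under shifting all indices by one. The Chevalley generators are $e_k=E_{k,k+1}$ and $f_k=E_{k+1,k}$. We have $E_{ii}v_0=\lambda_iv_0$, and $E_{ij}v_0=0$ for $i<j$.

Give $S_-$ the positive definite form with $B(m)^*=\frac{N+L}{L}B(-m)$ for $m>0$. By (F1), $E_{ij}^*=E_{ji}$. The *principal degree* on $V$ is defined by $\deg v_0=0$ and $\deg E_{ij}=i-j$. Its components are finite-dimensional and orthogonal, and the component of degree $0$ is $\mathbb Cv_0$.

For $k\in\mathbb Z$, let $\mathcal L^{(k)}$ be the matrix with $(i,j)$ entry $E_{ji}$, where $i,j\ge k$. It acts on $\bigoplus_{j\ge k}V\epsilon_j$ and preserves the total degree $\deg(w\epsilon_j)=\deg w+j$. So it is a direct sum of finite-dimensional self-adjoint operators.

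Let $G^{(k)}(u)$ be the upper left $N\times N$ corner of $(u+\mathcal L^{(k)})^{-1}$, expanded in $u^{-1}$. Let $g_k(u)$ be its upper left entry. Then
$$g_{k+N}(u)=g_k(u-L),\qquad g_k(u)v_0=(u+\lambda_k)^{-1}v_0.\tag{4}$$

**Proposition 1.** *Each $G=G^{(k)}$ satisfies*
$$(u-v-\mathsf P)\,G_1(u)G_2(v)=G_2(v)G_1(u)\,(u-v-\mathsf P),\tag{5}$$
*and its pivots are $g_k,\dots,g_{k+N-1}$.*

*Proof.* The Schur complement of the first $j$ rows and columns in $(u+\mathcal L^{(k)})^{-1}$ is $(u+\mathcal L^{(k+j)})^{-1}$. This identifies the pivots.

For (5), shift invariance lets us take $k=1$. Cut $\mathcal L=\mathcal L^{(1)}$ into $N\times N$ blocks indexed by $a\ge0$. Then $\mathcal L=\mathcal E-L\mathsf d$, where the block of $\mathcal E$ from $a$ to $a'$ is $\mathsf E(a'-a)$, and $\mathsf d$ is multiplication by $a$.

Work on $\bigoplus_{a,b\ge0}V\otimes\mathbb C^N\otimes\mathbb C^N$. Subscript $1$ refers to $a$ and the first $\mathbb C^N$, and subscript $2$ to $b$ and the second. We describe an operator by its block from $(a,b)$ to $(a',b')$, and put $m=a'-a$ and $n=a'+b'-a-b$. Define three operators by their blocks:
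$$\rho_1:\ \delta_{n0}[b'>a]\,\mathsf P,\qquad \sigma:\ \delta_{n0}[b'=a]\,\mathsf P,\qquad \rho_2:\ \delta_{n0}[b'<a]\,\mathsf P.$$
Conjugation by the flip $\sigma$ exchanges the subscripts. Put $Y_i=\mathcal L_i+\rho_i$. We claim that
$$[Y_1,Y_2]+(Y_1-Y_2)\sigma=0.\tag{6}$$

The left side is $Y_1(Y_2+\sigma)$ minus its conjugate by $\sigma$. Apart from $\mathcal L_1\mathcal L_2$, this product consists of the following three terms, with coefficients $1$, $-L$ and $1$.

| Term | Block | Block minus its conjugate |
|---|---|---|
| $\mathcal E_1(\rho_2+\sigma)+\rho_1\mathcal E_2$ | $([b'\le a]+[b'>a])\,\mathsf E_1(n)\mathsf P$ | $(\mathsf E_1(n)-\mathsf E_2(n))\mathsf P$ |
| $\mathsf d_1(\rho_2+\sigma)+\rho_1\mathsf d_2$ | $\delta_{n0}\max(a',b)\,\mathsf P$ | $m\,\delta_{n0}\mathsf P$ |
| $\rho_1(\rho_2+\sigma)$ | $\delta_{n0}\max(a-a',0)$ | $-m\,\delta_{n0}$ |

In the first two lines the intermediate index is forced. The last line counts the intermediate indices $(a'',b'')$ with $a'<b''\le a$. The block of $[\mathcal L_1,\mathcal L_2]=[\mathcal E_1,\mathcal E_2]$ is the right side of (3), and the last column, with its coefficients, cancels it. This proves (6).

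Relation (6) is equivalent to
$$(u+Y_1)(v+Y_2)(u-v-\sigma)=(u-v-\sigma)(v+Y_2)(u+Y_1),$$
and therefore
$$(u-v-\sigma)(u+Y_1)^{-1}(v+Y_2)^{-1}=(v+Y_2)^{-1}(u+Y_1)^{-1}(u-v-\sigma).$$
The blocks of $\rho_1$ vanish if $b=0$ or $b'=0$. So $Y_1$ commutes with the projection onto $b=0$ and equals $\mathcal L_1$ on its image. The same holds for $Y_2$ and $a=0$. Hence the block from $(0,0)$ to $(0,0)$ of the last identity is (5). ∎

Inverting (5) shows that $H(u)=u^{-1}G^{(1)}(u)^{-1}$ satisfies (1). The Schur complement formula gives
$$H(u)=1+\mathsf E(0)u^{-1}-Xu^{-2}+\cdots,\qquad X=\sum_{p\ge1}\mathsf E(-p)\mathsf E(p),\tag{7}$$
and, for $1\le k\le N$,
$$g_k(u)=\text{the upper left entry of the inverse of }\big(uH_{st}(u)\big)_{s,t\ge k}.\tag{8}$$

To match Uglov's normalisation we multiply $H$ by a central series. Both $\Delta_0$ and the quantum determinant $\Delta_H$ of $H$ begin with $1+Mu^{-1}$. Solving coefficient by coefficient, we find a unique central series $\Omega(u)=1+O(u^{-1})$ with
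$$\Delta_H(u)=\Delta_0(u)\,\frac{\Omega(u)}{\Omega(u-N-L)}.$$
The action in the theorem is
$$T(u)=\frac{\Omega(u-L-1)}{\Omega(u-L)}\,H(u).\tag{9}$$

## 3. The local rule

By (F2) and (4), the coefficients of all the $g_j(u)$ commute. They are self-adjoint and preserve the degree. Hence $V$ is an orthogonal sum of joint eigenspaces.

Let $w$ be a unit joint eigenvector with eigenvalues $\gamma_j(u)$. By the spectral theorem,
$$\gamma_j(u)=\big\langle w\epsilon_j,(u+\mathcal L^{(j)})^{-1}w\epsilon_j\big\rangle=\sum_i\frac{\mu_i}{u+\theta_i},\qquad \mu_i>0,\quad\theta_i\in\mathbb R.\tag{10}$$
The sum is finite. So $\gamma_j$ is a rational function that maps the open upper half-plane into the open lower half-plane.

**Lemma 2.** *Fix $k$. There are decompositions $f_k=\sum_{x\in\mathbb R}f^x$ and $e_k=\sum_x e^x$, finite on each vector and with $e^x=(f^x)^*$, that have the following properties. Let $w\ne0$ be a joint eigenvector with eigenvalues $\gamma_j$.*

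1. *The vector $f^xw$ lies in the joint eigenspace obtained by multiplying $\gamma_k$ by $\frac{u-x}{u-x-1}$ and $\gamma_{k+1}$ by $\frac{u-x}{u-x+1}$, and keeping $\gamma_{k+2},\dots,\gamma_{k+N-1}$. For $e^xw$ the factors are inverted.*
2. *Let $R_x$ be the residue of $\gamma_{k+1}/\gamma_k$ at $u=x$. Then $f^xw\neq0$ if and only if $R_x>0$, and $e^xw\ne0$ if and only if $R_x<0$.*

*Proof.* Write $e=e_k$, $f=f_k$ and $G=G^{(k)}$, with the entries of $G$ indexed from $1$. Put $g=G_{11}=g_k$ and $b=G_{12}$. In entries, (5) reads
$$(u-v)[G_{st}(u),G_{s't'}(v)]=G_{s't}(u)G_{st'}(v)-G_{s't}(v)G_{st'}(u).$$
The coefficients of $u^{-2}$ in $G_{11},G_{12},G_{21}$ are $-E_{kk},-f,-e$. Taking the coefficient of $u^{-1}$ in the relation therefore gives
$$b=[f,g],\qquad G_{21}=[g,e],\qquad G_{22}=g+[b,e].\tag{11}$$

Let $w'$ be a joint eigenvector with eigenvalues $\gamma_j'$ such that $\langle w',fw\rangle\ne0$. Put $\eta=\gamma_k'-\gamma_k$. It is nonzero, because $f$ lowers $E_{kk}$ by one. Take the matrix element between $w$ and $w'$ of
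$$(u-v)[g(u),b(v)]=g(u)b(v)-g(v)b(u).$$
Using $b=[f,g]$, we get
$$(u-v)\,\eta(u)\eta(v)=\gamma_k'(u)\eta(v)-\gamma'_k(v)\eta(u).$$
So $\gamma_k'(u)/\eta(u)=u-x$ for a constant $x$, which is real by (10). That is, $\gamma_k'=\gamma_k\frac{u-x}{u-x-1}$.

By (F2), $f$ commutes with $g_k(u)g_{k+1}(u-1)\cdots g_{k+j}(u-j)$ for $1\le j<N$. This gives the other $\gamma_j'$ as stated. Let $f^x$ be the sum of the blocks of $f$ between eigenspaces related by $x$. Part 1 follows.

By (11), the second pivot is $g_{k+1}=G_{22}-G_{21}g^{-1}b=g+be-geg^{-1}b$. By part 1, $g^{-1}b=g^{-1}fg-f=-\sum_x f^x/(u-x)$. Hence
$$g_k^{-1}g_{k+1}=1+\sum_x\frac{[e,f^x]}{u-x}.$$
Taking the expectation in a unit vector $w$ gives
$$R_x=\|f^xw\|^2-\|e^xw\|^2.$$

It remains to show that $f^xw$ and $e^xw$ are not both nonzero. At $u=x+\frac{1+\mathrm i}{2}$ we have $\frac{u-x}{u-x-1}=-\mathrm i$. If both vectors were nonzero, their $g_k$-eigenvalues at this point would be $-\mathrm i\gamma_k(u)$ and $\mathrm i\gamma_k(u)$. These cannot both lie in the open lower half-plane, contrary to (10). ∎

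## 4. The spectrum

Put $c^0_{k,r}=r-\lambda_{k+r}$. A **pattern** is an integer array $c=(c_{k,r})$, with $k\in\mathbb Z$ and $r\ge0$, such that
$$c_{k,r}\le c_{k+1,r}<c_{k,r+1},\qquad c_{k+N,r}=c_{k,r}+L,\qquad c_{k,r}=c^0_{k,r}\ \text{ for large }r.$$
We call $(c_{k,r})_{r\ge0}$ the $k$-th *layer*. To *raise* or *lower* an entry means to change it, together with its periodic copies, by $\pm1$ so that the result is again a pattern. Define
$$\Omega_k(u)=\prod_{r\ge0}\frac{u-c_{k,r}}{u-c^0_{k,r}},\qquad \gamma^c_k(u)=\frac1{u+\lambda_k}\,\frac{\Omega_{k+1}(u-1)}{\Omega_k(u)}=\frac1{u-c_{k,0}}\prod_{r\ge0}\frac{u-1-c_{k+1,r}}{u-c_{k,r+1}}.\tag{12}$$
Since $\Omega_{k+N}(u)=\Omega_k(u-L)$, telescoping gives
$$\prod_{j=0}^{N-1}(u-j+\lambda_{k+j})\,\gamma^c_{k+j}(u-j)=\frac{\Omega_k(u-N-L)}{\Omega_k(u)}.\tag{13}$$
The right side determines $\Omega_k$, and hence the strictly increasing $k$-th layer. So distinct patterns have distinct families $\gamma^c$.

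**Proposition 3.** *$V$ has a basis $(w_c)$, indexed by patterns, with $g_k(u)w_c=\gamma_k^c(u)w_c$. The vector $f_kw_c$ is a linear combination, with all coefficients nonzero, of the $w_{c'}$ obtained by lowering one entry of layer $k+1$. The same holds for $e_kw_c$ with raising in place of lowering.*

*Proof.* **Residues.** Fix $c$ and $k$, and put $x_r=c_{k+1,r}$. Set $\alpha_0=c_{k,0}$ and
$$\beta_r+1=\min(c_{k,r+1},\,c_{k+2,r}+1),\qquad \alpha_{r+1}=\max(c_{k,r+1},\,c_{k+2,r}+1).$$
With the other layers fixed, the pattern inequalities on $x_r$ are exactly $\alpha_r\le x_r\le\beta_r$. For large $r$ all three numbers are equal. By (12),
$$\frac{\gamma^c_{k+1}(u)}{\gamma^c_k(u)}=\prod_{r\ge0}\frac{(u-\alpha_r)(u-\beta_r-1)}{(u-x_r)(u-x_r-1)}.\tag{14}$$
The $r$-th factor has residues
$$(x_r-\alpha_r)(\beta_r+1-x_r)\ \text{ at }x_r,\qquad -(x_r+1-\alpha_r)(\beta_r-x_r)\ \text{ at }x_r+1.$$
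Its poles lie in the open interval $(\alpha_r,\beta_r+1)$. All other factors are positive there, because $\beta_j+1\le\alpha_{j+1}$ for every $j$. So (14) has a positive residue exactly at those $x_r$ that can be lowered. It has a negative residue exactly at those $x_r+1$ for which $x_r$ can be raised.

Put $|c|=\sum_{k=1}^N\sum_r(c^0_{k,r}-c_{k,r})$. Let $V_c$ be the space of vectors of principal degree $|c|$ with eigenvalues $\gamma^c$. Lowering an entry $x$ of layer $k+1$ changes (12) by exactly the factors in Lemma 2. So if $c'$ is the resulting pattern, the maps $f^x:V_c\to V_{c'}$ and $e^x:V_{c'}\to V_c$ are both injective. The components of $e_k$ and $f_k$ that correspond to no allowed move vanish on $V_c$. By (4), $V_{c^0}=\mathbb Cv_0$.

**Every pattern can be raised to $c^0$.** For large $m$ we have $c_{k,r}\le c_{k-m,r+m}-m=c^0_{k,r}$. If $c\ne c^0$, choose $(k,r)$ with $c_{k,r}<c^0_{k,r}$ and $r$ maximal. While $c_{k,r}=c_{k+1,r}$, replace $k$ by $k+1$. This preserves the strict inequality, and it stops because $L>0$. Now
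$$c_{k,r}<c_{k+1,r},\qquad c_{k,r}+1\le c^0_{k,r}<c^0_{k-1,r+1}=c_{k-1,r+1},$$
so $c_{k,r}$ can be raised. By induction on $|c|$, every $V_c$ is a line $\mathbb Cw_c$.

**The $w_c$ span $V$.** Their span is stable under all $e_k$ and $f_k$, so it equals $S'\otimes V(\Lambda)$ for some subspace $S'\subset S_-$ containing $1$. It is also stable under $G^{(1)}_{12}=[f_1,g_1]$. The coefficient of $u^{-3}$ in this series is $(\mathsf E(0)^2+X)_{12}$, so the span is stable under
$$X_{12}=X'+\sum_{m\ne0}\kappa_m\,B(-m)\,\bar J_{21}(m).$$
Here $X'$ acts only on $V(\Lambda)$, and $\kappa_m\in\{\frac1N,\frac1N+\frac1L\}$.

The operators $\bar J_{21}(m)$ have distinct degrees, and none of them is zero. Indeed, if one vanished, commuting it with the diagonal currents would make all of them vanish. That contradicts $[\bar J_{21}(m),\bar J_{12}(-m)]=\bar J_{22}(0)-\bar J_{11}(0)+mL$.

Apply $X_{12}$ to $S'\otimes v$ for homogeneous $v$ and separate the degrees in $V(\Lambda)$. This shows that $S'$ is stable under every $B(m)$. Hence $S'=S_-$. ∎

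## 5. Proof of (A)

**Patterns are tableaux.** Given a pattern, put $p_r=c_{1,r}-r$. Row $r$ of the resulting diagram has contents $c_{1,r}+1,\dots,c_{N+1,r}$. For $1\le k\le N$, write $k$ in the boxes of this row whose contents lie in $(c_{k,r},c_{k+1,r}]$. Rows then increase weakly. The inequalities $c_{k+1,r}<c_{k,r+1}$ say exactly that columns increase strictly downwards. So we obtain a semistandard tableau on a $\Lambda$-diagram $D$, and $\Omega_1=\Omega_D$.

Conversely, such a tableau gives a periodic array satisfying the pattern inequalities. For all $r$ beyond a bound depending only on $D$, the two ends of the chain
$$c_{N+1,r}<c_{N,r+1}<\dots<c_{1,r+N}$$
agree with $c^0$ and differ by $N$. The whole chain then agrees with $c^0$. So the array is a pattern, and $D$ has only finitely many tableaux.

Let $V_D$ be the span of the $w_c$ of shape $D$. By (13), it is an eigenspace of the central series $g_1(u)\cdots g_N(u-N+1)$. It is therefore a submodule for $H$ and for $T$, and $V=\bigoplus V_D$.

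**Irreducibility.** Raising an entry of layer $k+1$, for $1\le k<N$, replaces one $k+1$ in the tableau by $k$. The *minimal* tableau has every column filled with $1,2,\dots$ from the top. In any other tableau, take the leftmost column that differs from the minimal one, and the highest differing box in it. Its entry can be decreased by one. So all tableaux of shape $D$ are connected by these moves.

A submodule of $V_D$ is spanned by some of the $w_c$, since their eigenvalues are distinct. By Proposition 3, this set is closed under the moves in both directions. Hence $V_D$ is irreducible for $H$, and so also for $T$.

**Highest weight.** Let $w=w_c$ correspond to the minimal tableau. All other basis vectors of $V_D$ have lower $\mathfrak{sl}_N$-weight, so $H_{st}(u)w=0$ for $s>t$. Then (8) gives $g_k(u)\,uH_{kk}(u)w=w$, that is,
$$H_{kk}(u)w=\big(u\,\gamma^c_k(u)\big)^{-1}w.$$
By (2) and (13), $\Delta_H(u)=\Delta_0(u)\Omega_D(u)/\Omega_D(u-N-L)$ on $V_D$. Thus $\Omega$ acts on $V_D$ by $\Omega_D$. The factor in (9) multiplies the quantum determinant by $\Omega_D(u-L-N)/\Omega_D(u-L)$. This gives the stated $\Delta(u)$.

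In the minimal tableau no entry can be decreased, so $x_r=\beta_r$ in (14) for $1\le k<N$. Therefore
$$\frac{t_{k+1}(u)}{t_k(u)}=\frac{\gamma^c_k(u)}{\gamma^c_{k+1}(u)}=\prod_r\frac{u-x_r}{u-\alpha_r}=\prod_r\ \prod_{\alpha_r<x\le x_r}\frac{u-x}{u-x+1}.$$
The integers in $(\alpha_r,x_r]$ are the contents of the boxes of row $r$ that contain $k$ and have no $k+1$ directly below. In the minimal tableau these are the bottom boxes of the columns of height $k$. By (2), $P_k(u)=\prod_x(u-k-x+1)$. This proves (A). ∎

**The character formula.** The coefficient of $u^{-1}$ in (14) is the eigenvalue of $E_{kk}-E_{k+1,k+1}$. It shows that $w_c$ has the $\mathfrak{sl}_N$-weight of its tableau, with columns of height $N$ contributing zero. Among the $f_k$, only $f_0$ changes the shape, and it decreases one $p_r$ by one. Hence, in the homogeneous grading,
$$\operatorname{ch}V=\sum_D q^{-\sum_r(p_r+\lambda_{r+1})}\,s_D,$$
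where $s_D$ is the skew Schur function viewed as an $\mathfrak{sl}_N$-character. For $\Lambda=L\Lambda_0$ this is the identity that [U] takes as input.

## 6. Proof of (B)

### Uglov's definition

Let $W=\mathbb C[z^{\pm1}]\otimes\mathbb C^L\otimes\mathbb C^N$, and let $\mathcal F$ be its semi-infinite wedge space of charge $M$. The vacuum of charge $0$ is the wedge of all basis vectors with nonnegative $z$-exponent.

Write $\mathsf e^{ab}$ for the matrix units on $\mathbb C^L$. The operators $z^m\mathsf e_{st}$, $z^m\mathsf e^{ab}$ and $z^m$ induce currents $J_{st}(m)$, $J^{ab}(m)$ and $B(m)$, both on $\mathcal F$ and on $W^{\otimes n}$. Frenkel's level–rank duality [F] realises $V$ as $\mathcal F/\mathfrak b\mathcal F$, where $\mathfrak b$ is spanned by
$$J^{ab}(-p)-\tfrac1L\delta_{ab}B(-p)\ \ (p\ge1),\qquad J^{ab}(0)\ \ (a<b),\qquad J^{aa}(0)-\tfrac1LB(0)-\chi_a.$$
The numbers $\chi_a$ depend on $\Lambda$ and have sum zero.

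On $W^{\otimes n}$, let $P_{ij}$, $\sigma_{ij}$ and $Q_{ij}$ exchange the $i$-th and $j$-th copies of $\mathbb C^L$, of $\mathbb C[z^{\pm1}]\otimes\mathbb C^L$ and of $\mathbb C^N$ respectively. The index $0$ denotes an auxiliary $\mathbb C^N$. Put
$$\nu=\sum_a\big(a+\tfrac12\chi_a\big)\mathsf e^{aa},\qquad r_{ij}=\tfrac12\sum_a\mathsf e_i^{aa}\mathsf e_j^{aa}+\sum_{a<b}\mathsf e_i^{ab}\mathsf e_j^{ba}.$$
Since $r_{ij}+r_{ji}=P_{ij}$, the Dunkl operators of [U] can be written as $d_i=y_i+\sum_{j>i}\sigma_{ij}$, where
$$y_i=Lz_i\partial_{z_i}+\nu_i+\frac n{2L}-\frac12+\sum_{j\ne i}\Big(\frac{z_i}{z_i-z_j}(P_{ij}-\sigma_{ij})-r_{ji}\Big).$$

By Cherednik's theorem [C, AST], they satisfy the degenerate double affine Hecke relations. In particular the $d_i$ commute, symmetric polynomials in them commute with all $\sigma_{ij}$, and $\omega=\sigma_{12}\cdots\sigma_{n-1,n}z_n^{-1}$ satisfies
$$\omega^{-1}d_{i+1}\,\omega=d_i\quad(i<n),\qquad \omega^{-1}d_1\,\omega=d_n-L.\tag{15}$$
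By Drinfeld's theorem [D], the matrix
$$T'(u)=\Big(1+\frac{Q_{01}}{u-d_1}\Big)\cdots\Big(1+\frac{Q_{0n}}{u-d_n}\Big)$$
defines a Yangian action on the quotient $\bigwedge^nW$ of $W^{\otimes n}$.

Take $n=M+lNL$. Let $\mathcal P\subset W^{\otimes n}$ be spanned by the tensors with all exponents less than $l$. It is stable under the $d_i$. Map $\mathcal P$ to $\mathcal F$ by wedging and then appending all basis vectors of exponent at least $l$.

In this section we grade by $\deg z=-1$, normalised so that $\mathcal F$ starts in degree $0$ and this map preserves degree. A semi-infinite wedge of degree at most $l$ contains every basis vector of exponent at least $l$. So in these degrees the map identifies the image of $\mathcal P$ in $\bigwedge^nW$ with $\mathcal F$, and
$$V^{\le l}=\Big(\mathcal P\Big/\big(\mathfrak b\mathcal P+\textstyle\sum_{i<j}(1+\sigma_{ij}Q_{ij})\mathcal P\big)\Big)^{\le l}.\tag{16}$$
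The identification respects the currents, with two adjustments. In positive modes, $z$ is replaced by the truncated multiplication $\bar z$, which kills $z^{l-1}$. The diagonal zero modes are shifted by constants, and for $J_{ss}(0)$ the shift is $lL$.

**Proposition 4.** *For every $l$, $T'(u)$ descends to $V^{\le l}$, where it equals $T(u)$ times a scalar series.*

Uglov's action is by definition $T'(u)$ divided by a scalar series that makes it independent of $l$. For $\Lambda=L\Lambda_0$ it is normalised to be trivial at $l=0$, that is, on $v_0$. In this case the first $N$ columns of $\mathcal L^{(1)}$ kill $v_0$, so $T$ is also trivial on $v_0$. Thus Proposition 4 implies (B).

### Proof of Proposition 4

**Step 1: descent.** Write $\equiv$ for equality modulo operators on $\mathcal P$ with image in $\mathfrak b\mathcal P$. Adding and subtracting the term $j=i$ gives
$$\sum_{j\ne i}r_{ji}=\tfrac12\sum_aJ^{aa}(0)\,\mathsf e_i^{aa}+\sum_{a<b}J^{ab}(0)\,\mathsf e_i^{ba}-\tfrac12-\sum_a(L-a)\,\mathsf e_i^{aa}\equiv\nu_i+\frac n{2L}-\frac12-L.$$
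Hence
$$y_i\equiv y_i^\circ:=L+Lz_i\partial_{z_i}+\sum_{j\ne i}\frac{z_i}{z_i-z_j}(P_{ij}-\sigma_{ij}).$$
The operator $y_i^\circ$ commutes with all $J^{ab}(0)$. For traceless $\xi\in\operatorname{End}\mathbb C^L$,
$$\Big[y_i^\circ,\sum_jz_j^{-1}\xi_j\Big]=-Lz_i^{-1}\xi_i-\sum_{j\ne i}z_j^{-1}[P_{ij},\xi_i]=-\sum_{a,b}J^{ab}(-1)\,[\mathsf e^{ba},\xi]_i\equiv0.$$
The Lie algebra $\mathfrak b$ is generated by its zero modes and the operators $\sum_jz_j^{-1}\xi_j$. So $y_i^\circ$, $y_i$ and $d_i$ preserve $\mathfrak b\mathcal P$, and $T'$ descends to (16).

**Step 2: the $Y(\mathfrak{sl}_N)$-actions agree.** Expand $\frac{z_i}{z_i-z_j}=-\sum_{p\ge1}z_j^{-p}z_i^p$. Since the divided difference preserves $\mathcal P$, we may replace $z_i^p$ by $\bar z_i^p$. Also $z\partial_z=l-1-\sum_{p\ge1}z^{-p}\bar z^p$. The derivative therefore supplies the missing term $j=i$ in the sum containing $P_{ij}$:
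$$y_i^\circ=lL-\sum_{p\ge1}\sum_{a,b}J^{ab}(-p)\,\mathsf e_i^{ba}\bar z_i^p+\sum_{p\ge1}\sum_{j\ne i}\sigma_{ij}\,z_i^{-p}\bar z_j^p.$$

In the quotient (16), a leftmost $J^{ab}(-p)$ becomes $\delta_{ab}B(-p)/L$, and a leftmost $\sigma_{ij}$ becomes $-Q_{ij}$. Moreover $Q_{ij}Q_{0i}=Q_{0i}Q_{0j}$. So the coefficient $T'^{(2)}=\sum_iQ_{0i}d_i+\sum_{i<j}Q_{0i}Q_{0j}$ acts as $\sum_iQ_{0i}y_i^\circ$, and hence as
$$lL\sum_iQ_{0i}-\sum_{p\ge1}\Big(\tfrac1LB(-p)\sum_jQ_{0j}\bar z_j^p+\sum_{i\ne j}Q_{0i}z_i^{-p}\,Q_{0j}\bar z_j^p\Big).$$
Since $Q_{0i}^2=1$, including the terms $i=j$ does not change the off-diagonal entries. Thus on $V^{\le l}$,
$$T'^{(1)}=\mathsf E(0)+lL,\qquad T'^{(2)}_{st}=lL\,\mathsf E(0)_{st}-X_{st}\quad(s\ne t).$$

For any action and $s\ne t$, we have $\widetilde T^{(1)}_{st}=T^{(1)}_{st}$ and $\widetilde T^{(2)}_{st}=T^{(2)}_{st}-\frac1N(\operatorname{tr}T^{(1)})\,T^{(1)}_{st}$. By (7), these operators are the same for $T'$ as for $H$. By (F3), $\widetilde T'=\widetilde H=\widetilde T$.

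**Step 3: a series commuting with $f_0$.** For any action put
$$\Theta(u)=\Delta(u)\,T_{NN}(u+L)\,T_{NN}(u)^{-1}.$$
We show that $\Theta$ commutes with $f_0$ for both $T$ and $T'$.

For $T$, formulas (8), (9), (12) and part (A) show that on $w_c$,
$$T_{NN}(u)=\frac{u+\lambda_N}{u}\,\frac{\Omega_N(u)}{\Omega_{N+1}(u)},\qquad \Delta(u)=\Delta_0(u)\,\frac{\Omega_1(u)}{\Omega_{N+1}(u)}.$$
So $\Theta$ acts by $\Omega_0(u)/\Omega_N(u)$ times a series independent of $c$. Since $f_0$ changes only the layers congruent to $1$ mod $N$, it commutes with $\Theta$.

For $T'$, work on $\bigwedge^nW$. By multiplicativity, $\Delta'(u)=\prod_i\big(1+\frac1{u-d_i}\big)$. Let $\tau$ multiply the $N$-th basis vector of $\mathbb C^N$ by $z^{-1}$ in every factor. The wedge is spanned by the images of tensors in which this basis vector occupies exactly the last $r$ places, for some $r$. On such tensors,
$$T'_{NN}(u)=\prod_{i>n-r}\Big(1+\frac1{u-d_i}\Big),\qquad \tau=(z_{n-r+1}\cdots z_n)^{-1}.$$
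The operator $\omega^r$ is a product of $\sigma_{ij}$'s times this monomial. By (15), conjugating $\Delta'$ by $\tau$ replaces $d_i$ by $d_i-L$ for $i>n-r$. In other words,
$$\tau^{-1}\Delta'(u)\,\tau=\Theta'(u).$$
Since $\Delta'$ commutes with $J_{1N}(0)$, the series $\Theta'$ commutes with $\tau^{-1}J_{1N}(0)\tau=J_{1N}(-1)=f_0$.

**Step 4: the centres agree.** First, $v_0$ generates $V$ under $Y(\mathfrak{sl}_N)$ and $f_0$. Indeed, each $V_D$ is irreducible under $Y(\mathfrak{sl}_N)$, and every pattern is reached from $c^0$ by lowering. So it suffices to separate the terms of $f_0w_c$. The coefficients of $g_1^{-1}g_2$ come from $Y(\mathfrak{sl}_N)$, as the central factor cancels in this ratio. Lowering an entry $x$ of layer $1$ multiplies its eigenvalue by $\frac{u-x+1}{u-x}$, and also by $\frac{u-x-L}{u-x-L-1}$ if $N=2$. These multipliers are distinct for distinct $x$, so the terms are separated.

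By Step 2, $T=\zeta\widetilde T$ and $T'=\zeta'\widetilde T$ on $V^{\le l}$. Put
$$Z(u)=\zeta(u+L)\,\zeta(u-1)\cdots\zeta(u-N+1),$$
and define $Z'$ in the same way from $\zeta'$. Then $\Theta'\Theta^{-1}=Z'Z^{-1}$. This series commutes with $Y(\mathfrak{sl}_N)$, and by Step 3 with $f_0:V^{\le l-1}\to V^{\le l}$.

We may assume $V^{\le l}\neq0$. The series $Z'Z^{-1}$ preserves degree and weight, so it multiplies $v_0$ by a scalar series. Since $v_0$ generates, it equals that scalar on all of $V^{\le l}$.

Finally, the $m$-th coefficient of $Z$ is $N$ times the $m$-th coefficient of $\zeta$, plus a polynomial in the earlier ones. So $\zeta\mapsto Z$ is invertible, and it respects multiplication by scalar series. Hence $\zeta'$ is a scalar series times $\zeta$. This proves Proposition 4 and completes the proof of the theorem. ∎
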